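\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ces}{\mathcal{C}}

\begin{document}

\title[Spectra of generalized Ces\`aro operators]
{Generalized Ces\`aro operators, Euler means and Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47B37, 40G05, 47A10}
\keywords{Ces\`aro operators, Euler means, Hausdorff matrices, fractional differences, spectrum}

\begin{abstract}
We give a short proof of the theorem of Abadias and Miana on the spectra of the Ces\`aro operators of complex order, and of their transposes, on the Sobolev-Lebesgue sequence spaces $\tau_p^\alpha$. On geometric sequences, an Euler mean acts as a dilation and a fractional difference acts as multiplication by a power. This leads to the norm estimates and to a family of eigenfunctionals. Cauchy's integral formula then gives the resolvent explicitly. The proof covers the whole range of parameters and uses no semigroup theory, functional calculus or Banach algebra theory.
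\end{abstract}

\maketitle

\section*{Introduction}

The Ces\`aro operator replaces a complex sequence $f=(f(n))_{n\ge0}$ by its arithmetic means,
$$
\Ces f(n)=\frac{f(0)+\dots+f(n)}{n+1}.
$$
Its spectrum is a closed disc, both on $\ell^2$ (Brown, Halmos and Shields \cite{BHS}) and on $\ell^p$ for $1<p\le\infty$ (Leibowitz \cite{L72}).

Means of other orders are built from the Ces\`aro numbers $k^\gamma(n)$, $\gamma\in\C$, which are the coefficients of the binomial series
\begin{equation}\label{binomial}
(1-z)^{-\gamma}=\sum_{n=0}^\infty k^\gamma(n)z^n,\qquad |z|<1.
\end{equation}
For $\Real\beta>0$, the Ces\`aro operator of order $\beta$ and its transpose are
$$
\Ces_\beta f(n)=\sum_{j=0}^n\frac{k^\beta(n-j)}{k^{\beta+1}(n)}f(j),
\qquad
\Ces_\beta^* f(n)=\sum_{j=n}^\infty\frac{k^\beta(j-n)}{k^{\beta+1}(j)}f(j).
$$
Abadias and Miana \cite{AM} studied them on a scale of spaces $\tau_p^\alpha$, $\alpha\ge0$, which starts at $\tau_p^0=\ell^p$ and is normed by weighted differences of order $\alpha$ (Definition \ref{spaces}). Put
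\begin{equation}\label{symbol}
\mu_\beta(s):=\frac{\Gamma(\beta+1)\Gamma(s)}{\Gamma(s+\beta)},\qquad \Real s>0.
\end{equation}
Their main result \cite[Theorems 7.2 and 7.6]{AM} is that $\Ces_\beta$ (for $1<p\le\infty$) and $\Ces_\beta^*$ (for $1\le p<\infty$) are bounded on $\tau_p^\alpha$, with
$$
\sigma(\Ces_\beta)=\overline{\{\mu_\beta(s):\Real s\ge 1-1/p\}},\qquad
\sigma(\Ces_\beta^*)=\overline{\{\mu_\beta(s):\Real s\ge 1/p\}}.
$$
Their proof commutes fractional differences with two semigroups, by means of several identities for sums of Gamma quotients. It then finds the generators, their domains and the spectrum of one of them, and applies the spectral mapping theorem for sectorial operators \cite{Haase}. Later work on subordinated operators also goes through the sectorial calculus, see \cite{AO,GG}.

We prove the same result (Theorems \ref{bounded} and \ref{spectrum}) from two observations. The first is that the Euler means $E_x$ and the fractional differences $W^\alpha$ act on the sequences $e_w(n)=(1-w)^n$ by
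$$
E_xe_w=e_{xw},\qquad W^\alpha e_w=w^\alpha e_w.
$$
The commutation rule $W^\alpha E_x=x^\alpha E_xW^\alpha$, which is \cite[Lemma 4.4]{AM}, can be read off from these formulae (Section \ref{s1}). It follows that averages of Euler means are bounded on $\tau_p^\alpha$ and have explicit eigenfunctionals (Section \ref{s2}). The second is that $\mu_\beta$ is holomorphic beyond the relevant half-plane and decays like a power of $|s|$. Thus, after finitely many terms of the geometric series are removed, Cauchy's formula exhibits $(\lambda-\Ces_\beta)^{-1}$ as one more average of Euler means (Section \ref{s3}). In Section \ref{s4} we comment on duality and on the case $p=\infty$.

The framework is the classical theory of Hausdorff matrices \cite[Chapter XI]{HardyDS}, and several ideas are borrowed from it. Estimating such a matrix on $\ell^p$ through Euler means is due to Hardy \cite{Hardy43}. Our matrices $A_x$ are the Euler means among the generalized Hausdorff matrices of Endl \cite{Endl} and Jakimovski; for their $\ell^p$ theory see \cite{JRT}. Inverting a Hausdorff method by writing the reciprocal of its moment function as a Mellin transform is an old device of summability, see \cite{Rog}. The closest earlier result is due to Leibowitz \cite{L73}; see also Rhoades \cite{Rhoades}. Leibowitz found the spectrum on $\ell^p$, and the eigenvalues of the adjoint that we use, for every Hausdorff matrix whose kernel satisfies \eqref{admissible} below. This contains the case $\alpha=0$, $1<p<\infty$ of the result above. In that generality, inversion is a problem of Wiener type in the convolution algebra $L^1(\R_+)$, which the second observation lets us avoid. We use none of these results, nor any result of \cite{AM}, in the proofs.

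\medskip
\noindent{\bf Notation.} Sequences are complex and indexed by $\N_0=\{0,1,2,\dots\}$. We write $c_0$ for the null sequences, $c_{0,0}$ for the finitely supported ones and $\delta_n$ for the unit vectors. The exponent $p'$ is given by $1/p+1/p'=1$. For a bounded operator $T$ on a normed space, $\sigma(T)$ is the set of $\lambda\in\C$ for which $\lambda-T$ has no bounded two-sided inverse.

By \eqref{binomial}, $k^\gamma(n)=\gamma(\gamma+1)\cdots(\gamma+n-1)/n!$, $k^0=\delta_0$ and $k^\gamma*k^\eta=k^{\gamma+\eta}$. We need two classical facts about the Gamma function. One is the Beta integral
$$
\mathbf B(u,v)=\int_0^1x^{u-1}(1-x)^{v-1}\,dx=\frac{\Gamma(u)\Gamma(v)}{\Gamma(u+v)},\qquad \Real u,\ \Real v>0.
$$
The other is the following consequence of Stirling's formula \cite{TE}: for fixed $\gamma\in\C$,
\begin{equation}\label{stirling}
\frac{\Gamma(s)}{\Gamma(s+\gamma)}=s^{-\gamma}\bigl(1+O(1/|s|)\bigr),\qquad |s|\to\infty,\quad \Real s\ge0.
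\end{equation}
It shows that $k^\gamma(n)=O(n^{\Real\gamma-1})$ for every $\gamma$, and that $k^\gamma(n)\sim n^{\gamma-1}/\Gamma(\gamma)$ for $\gamma>0$. In particular, $k^{-\alpha}\in\ell^1$ for all $\alpha\ge0$.

\section{Euler means and fractional finite differences}\label{s1}

We begin with the spaces, and then prove the three properties of Euler means that will be needed. For $\alpha\ge0$ and $f\in\ell^\infty$, set
$$
W^\alpha f(n):=\sum_{j=n}^\infty k^{-\alpha}(j-n)f(j),\qquad
D^\alpha f(n):=k^{\alpha+1}(n)W^\alpha f(n).
$$
This is the series form of the Weyl difference in \cite[Theorem 3.2]{AM}. It converges absolutely, and $W^\alpha W^\eta=W^{\alpha+\eta}$ on $\ell^\infty$ for $\alpha,\eta\ge0$, because the kernels are summable.

\begin{definition}\label{spaces}
Let $1\le p\le\infty$. We put $\tau_p^0:=\ell^p$ and
$$
\tau_p^\alpha:=\{f\in c_0: D^\alpha f\in\ell^p\},\qquad\alpha>0.
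$$
In both cases $\|f\|_{\alpha,p}:=\|D^\alpha f\|_p$.
\end{definition}

This is a norm, since $D^\alpha$ is injective on $c_0$. Indeed, if $f\in c_0$ and $W^\alpha f=0$, then $W^mf=W^{m-\alpha}W^\alpha f=0$ for an integer $m>\alpha$. So $f$ is a polynomial in $n$ that tends to zero, and $f=0$.

For $0<x<1$, the Euler mean $E_x$ is the lower triangular matrix with entries
$$
E_x(n,j):=\binom nj x^j(1-x)^{n-j},\qquad 0\le j\le n.
$$
Its entries are non-negative and its rows add up to $1$. Let $e_w(n):=(1-w)^n$. The binomial theorem and \eqref{binomial} give
\begin{equation}\label{geometric}
E_xe_w=e_{xw},\qquad W^\alpha e_w=w^\alpha e_w,\qquad 0<w<1.
\end{equation}
For a fixed $\alpha\ge0$, we also introduce the matrices $A_x$ and the sequences $u_s$,
$$
A_x(n,j):=x^\alpha\,\frac{k^{\alpha+1}(n)}{k^{\alpha+1}(j)}\,E_x(n,j),\qquad
u_s(n):=\frac{k^{\alpha+1-s}(n)}{k^{\alpha+1}(n)},\quad s\in\C.
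$$

\begin{lemma}\label{euler}
Let $\alpha\ge0$ and $0<x<1$.
\begin{itemize}
\item[(i)] $D^\alpha E_xf=A_xD^\alpha f$ for $f\in\ell^\infty$.
\item[(ii)] $\sum_{n\ge j}u_s(n)A_x(n,j)=x^{s-1}u_s(j)$ for $s\in\C$ and $j\in\N_0$.
\item[(iii)] $\|A_xg\|_p\le x^{-1/p}\|g\|_p$ for $1\le p\le\infty$ and $g\in\ell^p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We must show that $W^\alpha E_xf(n)=x^\alpha E_xW^\alpha f(n)$ for each $n$. The rows of $E_x$ and of $W^\alpha$ are bounded in $\ell^1$. Hence the difference of the two sides has the form $\sum_j d(j)f(j)$, with $d\in\ell^1$ independent of $f$. For $f=e_w$, both sides equal $(xw)^\alpha e_{xw}(n)$ by \eqref{geometric}. So the power series $\sum_jd(j)z^j$ vanishes on $(0,1)$, and $d=0$.

(ii) Put $\gamma=\alpha+1-s$. Since $k^\gamma(n)\binom nj=k^\gamma(j)k^{\gamma+j}(n-j)$, formula \eqref{binomial} yields
$$
\sum_{n\ge j}k^\gamma(n)E_x(n,j)=k^\gamma(j)\,x^j\sum_{l\ge0}k^{\gamma+j}(l)(1-x)^l=x^{-\gamma}k^\gamma(j).
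$$
Now multiply by $x^\alpha/k^{\alpha+1}(j)$.

(iii) By (ii) with $s=0$, every column of $A_x$ adds up to $1/x$. Every row adds up to at most $1$. This is clear for $\alpha=0$. For $\alpha>0$, the Beta integral gives $1/k^{\alpha+1}(j)=\alpha\int_0^1w^{\alpha-1}e_w(j)\,dw$, and so, by \eqref{geometric},
$$
\frac{\sum_jA_x(n,j)}{k^{\alpha+1}(n)}
=\alpha\int_0^1x^\alpha w^{\alpha-1}e_{xw}(n)\,dw
=\alpha\int_0^xw^{\alpha-1}e_w(n)\,dw\le\frac1{k^{\alpha+1}(n)}.
$$
This settles $p=\infty$. For $p<\infty$, H\"older's inequality gives $|A_xg(n)|^p\le\sum_jA_x(n,j)|g(j)|^p$, and we sum over $n$.
\end{proof}

\section{Hausdorff operators on Sobolev-Lebesgue sequence spaces}\label{s2}

Next we average the Euler means. To $\varphi\in L^1(0,1)$ we attach a lower triangular matrix, called its Hausdorff matrix, and a Mellin transform:
$$
H_\varphi(n,j):=\int_0^1\varphi(x)E_x(n,j)\,dx,\qquad
\widehat\varphi(s):=\int_0^1x^{s-1}\varphi(x)\,dx.
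$$
The first lemma is the classical simultaneous diagonalization of these matrices.

\begin{lemma}\label{diagonal}
Let $b_l(n):=\binom nl$. Then $H_\varphi b_l=\widehat\varphi(l+1)b_l$ for all $l\in\N_0$. Two lower triangular matrices that agree on every $b_l$ are equal. In particular, the matrices $H_\varphi$ commute with each other.
\end{lemma}

\begin{proof}
Comparing the coefficients of $w^l$ in $E_xe_w=e_{xw}$ gives $E_xb_l=x^lb_l$, which we integrate against $\varphi$. For the second claim, note that the restrictions of $b_0,\dots,b_n$ to $\{0,\dots,n\}$ form a triangular basis of $\C^{n+1}$, and so they determine the $n$th row.
\end{proof}

\begin{theorem}\label{hausdorff}
Let $\alpha\ge0$ and $1\le p\le\infty$, and let $\varphi$ be a measurable function with
\begin{equation}\label{admissible}
M:=\int_0^1|\varphi(x)|\,x^{-1/p}\,dx<\infty.
\end{equation}
\begin{itemize}
\item[(i)] $H_\varphi$ is bounded on $\tau_p^\alpha$, with norm at most $M$.
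\item[(ii)] For $\Real s>1/p'$, the formula $L_sf:=\sum_nu_s(n)D^\alpha f(n)$ defines a non-zero bounded functional on $\tau_p^\alpha$, and $L_sH_\varphi=\widehat\varphi(s)L_s$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $f\in\tau_p^\alpha$. Since $f$ is bounded and $k^{-\alpha}$ and $\varphi$ are summable, Fubini's theorem and Lemma \ref{euler}(i) give
\begin{equation}\label{transfer}
D^\alpha H_\varphi f(n)=\int_0^1\varphi(x)\,A_xD^\alpha f(n)\,dx.
\end{equation}
By Minkowski's inequality and Lemma \ref{euler}(iii), $\|D^\alpha H_\varphi f\|_p\le M\|f\|_{\alpha,p}$. It remains to see that $H_\varphi$ preserves $c_0$. Each $E_x$ does, because its rows add up to $1$ and its columns tend to $0$. As $|E_xf(n)|\le\|f\|_\infty$, dominated convergence applies.

(ii) We have $u_s(n)=O(n^{-\Real s})$, so $u_s\in\ell^{p'}$ and $L_s$ is bounded. Also $D^\alpha\delta_0=\delta_0$, so $L_s\delta_0=1$. Put $g=D^\alpha f$. By \eqref{transfer} and Lemma \ref{euler}(ii),
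$$
L_sH_\varphi f=\int_0^1\varphi(x)\sum_{j}g(j)\sum_{n\ge j}u_s(n)A_x(n,j)\,dx=\widehat\varphi(s)\,L_sf.
$$
The interchanges are allowed: with absolute values inserted, the middle expression is at most $M\|u_s\|_{p'}\|g\|_p$, by Lemma \ref{euler}(iii).
\end{proof}

\section{Boundedness and spectra of generalized Ces\`aro operators}\label{s3}

We now come to the main results. Let $\Real\beta>0$ and $\varphi_\beta(x):=\beta(1-x)^{\beta-1}$. The Beta integral gives
$$
H_{\varphi_\beta}(n,j)=\beta\binom nj\mathbf B(j+1,n-j+\beta)=\frac{k^\beta(n-j)}{k^{\beta+1}(n)},
\qquad \widehat{\varphi_\beta}(s)=\beta\,\mathbf B(s,\beta).
$$
In other words,
\begin{equation}\label{cesaro}
\Ces_\beta=H_{\varphi_\beta},\qquad \widehat{\varphi_\beta}=\mu_\beta.
\end{equation}

\begin{theorem}\label{bounded}
Let $\alpha\ge0$ and $\Real\beta>0$.
\begin{itemize}
\item[(i)] For $1<p\le\infty$, $\Ces_\beta$ is bounded on $\tau_p^\alpha$, with norm at most $|\beta|\,\mathbf B(1/p',\Real\beta)$.
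\item[(ii)] For $1\le p<\infty$, $\Ces_\beta^*$ is bounded on $\tau_p^\alpha$, with norm at most $|\beta|\,\mathbf B(1/p,\Real\beta)$. It is isometrically similar to $\Ces_\beta^*$ on $\ell^p$, whose Banach adjoint is $\Ces_\beta$ on $\ell^{p'}$.
\end{itemize}
For $f\in\tau_p^\alpha$ and $p$ in the respective ranges, with $E_x^\top$ the transpose of $E_x$,
\begin{equation}\label{subordination}
\Ces_\beta f(n)=\int_0^1\varphi_\beta(x)E_xf(n)\,dx,\qquad
\Ces_\beta^* f(n)=\int_0^1\varphi_\beta(x)E_x^\top f(n)\,dx.
\end{equation}
\end{theorem}

\begin{proof}
Part (i) and the first formula in \eqref{subordination} follow from \eqref{cesaro} and Theorem \ref{hausdorff}(i).

(ii) Let $g\in\ell^p$ and $h\in\ell^{p'}$. Theorem \ref{hausdorff}(i), applied to $|\varphi_\beta|$ on $\ell^{p'}$, gives
$$
\sum_{j,n}|g(j)|\,H_{|\varphi_\beta|}(j,n)\,|h(n)|\le|\beta|\,\mathbf B(1/p,\Real\beta)\,\|g\|_p\|h\|_{p'}.
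$$
Taking $h=\delta_n$, we see that the series $\Ces_\beta^*g(n)$ converges absolutely and that the second formula in \eqref{subordination} holds on $\ell^p$. For general $h$, Fubini's theorem gives $\sum_n\Ces_\beta^*g(n)h(n)=\sum_jg(j)\Ces_\beta h(j)$. This proves (ii) for $\alpha=0$.

Let $\alpha>0$. For $g\in\ell^p$ we now know that $\Ces_\alpha^*g\in\ell^p\subset c_0$. Moreover,
$$
W^\alpha\Ces_\alpha^*g(n)=\sum_{l\ge n}(k^{-\alpha}*k^\alpha)(l-n)\frac{g(l)}{k^{\alpha+1}(l)}=\frac{g(n)}{k^{\alpha+1}(n)},
$$
where the rearrangement is justified because $k^{-\alpha}\in\ell^1$ and $\Ces_\alpha^*|g|$ is bounded. Thus $D^\alpha\Ces_\alpha^*g=g$. Since $D^\alpha$ is injective on $c_0$, the operator $\Ces_\alpha^*$ is an isometry of $\ell^p$ onto $\tau_p^\alpha$; in particular $\tau_p^\alpha\subset\ell^p$. Finally, $\Ces_\alpha^*$ and $\Ces_\beta^*$ commute on $\ell^p$, because their adjoints commute by Lemma \ref{diagonal}. So this isometry is the required similarity.
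\end{proof}

With $x=e^{-t}$, the formulae \eqref{subordination} become the subordination identities of \cite[Theorem 7.2]{AM}, where $T_p(t)=e^{-t/p}E_{e^{-t}}$ and $S_p(t)=e^{-t/p'}E_{e^{-t}}^\top$.

\begin{theorem}\label{spectrum}
Let $\alpha\ge0$ and $\Real\beta>0$.
\begin{itemize}
\item[(i)] For $1<p\le\infty$, the spectrum of $\Ces_\beta$ on $\tau_p^\alpha$ is
$$
\sigma(\Ces_\beta)=\overline{\left\{\frac{\Gamma(\beta+1)\Gamma(z+1-\frac1p)}{\Gamma(\beta+z+1-\frac1p)}:\ \Real z\ge0\right\}}.
$$
\item[(ii)] For $1\le p<\infty$, the spectrum of $\Ces_\beta^*$ on $\tau_p^\alpha$ is
$$
\sigma(\Ces_\beta^*)=\overline{\left\{\frac{\Gamma(\beta+1)\Gamma(z+\frac1p)}{\Gamma(\beta+z+\frac1p)}:\ \Real z\ge0\right\}}.
$$
\end{itemize}
\end{theorem}

\begin{proof}
(i) Write $a=1/p'\in(0,1]$ and $\mu=\mu_\beta$, and let $K$ be the set on the right. The function $\mu$ is holomorphic for $\Real s>0$, and $\mu(s)=O(|s|^{-\Real\beta})$ as $|s|\to\infty$ by \eqref{stirling}. Hence $K$ is the closure of $\{\mu(s):\Real s>a\}$, and $0\in K$.

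Suppose first that $\lambda-\Ces_\beta$ has a bounded inverse $R$. For $\Real s>a$, Theorem \ref{hausdorff}(ii) gives
$$
L_s=L_s(\lambda-\Ces_\beta)R=(\lambda-\mu(s))L_sR.
$$
As $L_s\ne0$, we get $|\lambda-\mu(s)|\ge1/\|R\|$ for all such $s$. Therefore $\lambda\notin K$.

Conversely, let $\lambda\notin K$, so that $\lambda\ne0$. The zeros of $\lambda-\mu$ in $\{\Real s\ge a/2\}$ form a compact set, because $\mu$ vanishes at infinity, and none of them has $\Real s\ge a$. So there is $c\in(0,a)$ such that $\lambda-\mu$ has no zeros in $\{\Real s\ge c\}$. Take an integer $N\ge2/\Real\beta$ and write
\begin{equation}\label{expansion}
\frac1{\lambda-\mu}=\sum_{j=0}^{N-1}\frac{\mu^j}{\lambda^{j+1}}+\rho,\qquad
\rho:=\frac{\mu^N}{\lambda^N(\lambda-\mu)}.
\end{equation}
The function $\rho$ is holomorphic near $\{\Real s\ge c\}$ and is $O(|s|^{-2})$ on this half-plane. Define
$$
\psi(x):=\frac1{2\pi}\int_{-\infty}^\infty\rho(c+iy)\,x^{-c-iy}\,dy,\qquad 0<x<1.
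$$
Then $|\psi(x)|\le Cx^{-c}$ for a constant $C$. Since $c+1/p<1$, the kernel $\psi$ satisfies \eqref{admissible}. By Theorem \ref{hausdorff}(i), the lower triangular matrix
\begin{equation}\label{resolvent}
R:=\sum_{j=0}^{N-1}\lambda^{-j-1}(\Ces_\beta)^j+H_\psi
\end{equation}
is a bounded operator on $\tau_p^\alpha$. For $\Real s>c$, Fubini's theorem and Cauchy's formula, with the contour closed to the right, give
$$
\widehat\psi(s)=\frac1{2\pi}\int_{-\infty}^\infty\frac{\rho(c+iy)}{s-c-iy}\,dy=\rho(s).
$$
This applies to $s=l+1$ for every $l\in\N_0$, because $c<1$. Lemma \ref{diagonal} and \eqref{expansion} now show that
$$
(\lambda-\Ces_\beta)b_l=(\lambda-\mu(l+1))\,b_l,\qquad Rb_l=\frac{b_l}{\lambda-\mu(l+1)}.
$$
By the same lemma, $(\lambda-\Ces_\beta)R=R(\lambda-\Ces_\beta)=I$. Hence $\lambda\notin\sigma(\Ces_\beta)$.

(ii) A bounded operator on a Banach space has the same spectrum as its Banach adjoint. So, by Theorem \ref{bounded}(ii), the spectrum of $\Ces_\beta^*$ on $\tau_p^\alpha$ is that of $\Ces_\beta$ on $\ell^{p'}$. Apply (i) with $\alpha=0$ and with $p'$ in place of $p$.
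\end{proof}

\section{Final comments}\label{s4}

We close with two points on which our treatment departs from the arXiv version of \cite{AM}. Neither is needed for the proofs above.

\begin{remark}
We have used duality only between $\ell^p$ and $\ell^{p'}$. In \cite{AM}, part (i) of the spectral theorem is deduced from part (ii) by means of the pairing $\langle f,g\rangle_\alpha=\sum_nD^\alpha f(n)D^\alpha g(n)$. However, $\Ces_\beta$ and $\Ces_\beta^*$ are in general not adjoint for this pairing. For instance,
$$
\langle\Ces_1\delta_0,\delta_0\rangle_1=\tfrac12,\qquad \langle\delta_0,\Ces_1^*\delta_0\rangle_1=1.
$$
The direct proof of (i) shows that the statement is nevertheless correct.
\end{remark}

\begin{remark}
For $p<\infty$, the proof of Theorem \ref{bounded} shows that $D^\alpha$ maps $\tau_p^\alpha$ onto $\ell^p$, so $\tau_p^\alpha$ is complete. For $p=\infty$ this can fail. The space $D^1\tau_\infty^1$ contains $c_{0,0}$ but not the null sequence $1/\log(n+2)$, because $\sum_n1/((n+1)\log(n+2))$ diverges. Our proof of Theorem \ref{spectrum}(i) does not use completeness, and it gives the same spectrum for the two natural complete versions of $\tau_\infty^\alpha$.

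The first is the completion, to which the operator \eqref{resolvent} and the functionals $L_s$ extend by continuity.

The second is obtained by identifying $\tau_\infty^\alpha$, through $D^\alpha$, with the whole of $\ell^\infty$, as in \cite[Theorem 5.2]{AM}. By \eqref{transfer}, $H_\varphi$ then becomes the lower triangular matrix $G_\varphi=\int_0^1\varphi(x)A_x\,dx$, which is bounded on $\ell^\infty$ by Lemma \ref{euler}(iii). Since $D^\alpha c_{0,0}=c_{0,0}$, every polynomial identity among the matrices $H_\varphi$ holds for the matrices $G_\varphi$ as well. So \eqref{resolvent}, with $G$ in place of $H$, is again the resolvent. The functionals $g\mapsto\sum_nu_s(n)g(n)$, $\Real s>1$, give the other inclusion as before.
\end{remark}

\end{document}
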